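\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Nor}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trc}{\operatorname{tr\,Cov}}
\newcommand{\kP}{\mathsf P}
\newcommand{\kS}{\mathsf S}
\newcommand{\kK}{\mathsf K}
\newcommand{\kR}{\mathsf R}
\newcommand{\kT}{\mathsf T}

\title{Exact Logconcave Sampling with an Optimal Number of\\ Restricted Gaussian Oracle Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

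\begin{document}
\maketitle

\begin{abstract}
The proximal reduction of Lee, Shen, and Tian samples a $\mu$-strongly logconcave density on $\R^d$ to total variation $\eps$ with $O(\frac1{\eta\mu}\log\frac d{\eta\mu\eps})$ calls to a restricted Gaussian oracle (RGO) of step size $\eta\le\frac1\mu$. We remove the error from this reduction, and determine its complexity up to absolute constants for every $d$, $\eta$, and $\mu$.
\begin{itemize}
\item Under the same hypotheses, we draw an \emph{exact} sample with $O(\frac1{\eta\mu}\log 2d)$ expected RGO calls. The algorithm never evaluates the density or its gradient.
\item Every algorithm needs $\Omega(\frac1{\eta\mu}\log 2d)$ expected calls, even for error $\frac1{10}$. Every algorithm with a fixed budget needs $\Omega(\frac1{\eta\mu}\log\frac d\eps)$ calls. In particular, the reduction cannot be accelerated.
\item For composite densities $\exp(-f-g)$, where $f$ has condition number $\kappa$ and $g$ is any convex function with an RGO and a proximal oracle, we obtain an exact sampler making $O(\kappa\sqrt d\log^3(2\kappa d))$ expected queries.
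\end{itemize}
\end{abstract}

\section{Introduction}

Proximal point methods minimize a convex function by solving a sequence of regularized problems. Lee, Shen, and Tian \cite{LST21} gave a counterpart for sampling. To sample from $\pi\propto e^{-g}$, their algorithm alternates between adding Gaussian noise and sampling from $\pi$ multiplied by a narrow Gaussian. This \emph{proximal sampler} has since become the outer loop of many fast samplers for smooth and composite densities.

The framework raises two questions. First, it returns only an approximate sample, even when every subproblem is solved exactly. Is this error necessary? Second, its iteration count is linear in $\frac1{\eta\mu}$, whereas accelerated proximal methods in optimization depend on the square root of this quantity. Can the subproblem solver be used more efficiently? We answer both questions.

\subsection{Our results}

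Throughout, $g:\R^d\to\R\cup\{\infty\}$ is closed and convex, and its domain has nonempty interior.

\begin{definition}[$\eta$-RGO, \cite{LST21}]
An $\eta$-RGO for $g$ takes any $\lam\in(0,\eta]$ and any center $y\in\R^d$, and returns a fresh sample from $\pi_{\lam,y}(x)\propto\exp(-g(x)-\frac1{2\lam}\norm{x-y}^2)$.
\end{definition}

\paragraph{Exact proximal reduction.} Theorem 1 of \cite{LST21} assumes that $g$ is $\mu$-strongly convex with known minimizer and that $\eta\le\frac1\mu$. It reaches total variation $\eps$ in $O(\frac1{\eta\mu}\log\frac d{\eta\mu\eps})$ calls. The analysis of \cite{CCSW22} sharpens this to $O(\frac1{\eta\mu}\log\frac d\eps)$, the best bound we know of in this model. The case $D=0$ of our main result has the same hypotheses.

\begin{theorem}\label{thm:main}
Let $g$ be $\mu$-strongly convex with minimizer $x^*$, and let $\eta\le\frac1\mu$. Suppose we are given an $\eta$-RGO for $g$, a point $x_0$, and a bound $D\ge\norm{x_0-x^*}$. Algorithm~\ref{alg:main} returns a point distributed exactly as $\pi\propto e^{-g}$, and makes $O(\frac1{\eta\mu}\log(2d+\mu D^2))$ oracle calls in expectation.
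\end{theorem}

\paragraph{Lower bounds.} Both factors in Theorem~\ref{thm:main} are necessary, and so is measuring cost in expectation.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all $d\ge1$ and $\eta\le\frac1\mu$. Consider an algorithm which, for every $\mu$-strongly convex $g:\R^d\to\R$ minimized at $0$, samples from $\pi\propto e^{-g}$ to total variation $\eps$, and accesses $g$ only through an $\eta$-RGO.
\begin{enumerate}
\item If $0<\eps\le\frac15$ and it always makes at most $N$ calls, then $N\ge\frac c{\eta\mu}\log\frac d\eps$.
\item If $0\le\eps\le\frac1{10}$ and it makes at most $T$ expected calls for every $g$, then $T\ge\frac c{\eta\mu}\log 2d$.
\end{enumerate}
\end{theorem}

Hence the expected complexity of the reduction is $\Theta(\frac1{\eta\mu}\log2d)$ for every $\eps\in[0,\frac1{10}]$: an exact sample costs only a constant factor more than a crude one. With a fixed budget, the proximal sampler is optimal among all algorithms.

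\paragraph{Composite densities.} Our reduction also removes the error from the second main application of \cite{LST21}. A proximal oracle for $g$ returns $\operatorname{prox}_{\lam g}(y)$, the mode of $\pi_{\lam,y}$.

\begin{corollary}\label{cor:comp}
Let $f$ be $L$-smooth and $\mu$-strongly convex, with $\kappa=\frac L\mu$. Let $g$ have a $\frac1L$-RGO and a proximal oracle. Given a point within $\sqrt{d/\mu}$ of the minimizer of $f+g$, we can sample exactly from the density $\propto e^{-f-g}$ with $O(\kappa\sqrt d\log^3(2\kappa d))$ expected queries to $f$, $\nabla f$, and the two oracles for $g$.
\end{corollary}

Liu and Chewi \cite{LC26} obtain error $\eps$ in $\widetilde O(\kappa\sqrt d\log^4\frac1\eps)$ queries, improving the $\widetilde O(\kappa d)$ bound of \cite{LST21}. Corollary~\ref{cor:comp} keeps their dependence on $\kappa$ and $d$ up to logarithms, with $\eps=0$. Unlike their result, it uses the proximal oracle. We do not claim that Corollary~\ref{cor:comp} is optimal, and we have made no attempt to obtain practical constants.

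\subsection{Previous work}

\paragraph{Proximal samplers.} Convergence under weaker assumptions was proved in \cite{CCSW22}. Faster approximate RGO implementations appear in \cite{FYC23,AC24,LC26}, and the cost of one exact RGO call for a Lipschitz potential is studied in \cite{Til26}. For smooth potentials, \cite{CCLZ26,YGC26} accelerate proximal dynamics from a warm start, and \cite{OAI26} obtains subpolynomial dimension dependence at constant accuracy. These three algorithms use first-order queries. Theorem~\ref{thm:lower} shows that acceleration does require more than an RGO. The lower bounds of \cite{CDL24,ZS26} are for first-order oracles, and use different methods from ours.

\paragraph{Perfect simulation.} Our outer loop is a form of coupling from the past \cite{PW96} based on a minorization, as in \cite{MG98}. Bernoulli factories were brought to regenerative simulation in \cite{AGT92}. The closest earlier work is \cite{LDL14}, which avoids transition densities by using a factory for division, provided the chain hits a known atom with probability uniformly bounded below. The proximal sampler has no atom and need not be uniformly ergodic. Pairing an approximate sampler with a rare, expensive correction is the idea behind \cite{GLMP24}, which treats finite chains by computing their output probabilities. An RGO does not reveal such probabilities.

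\subsection{Technical overview}

\paragraph{Exact sampling.} We build a block of $O(\frac1{\eta\mu}\log d)$ oracle calls which, from any starting point, regenerates into a fixed law $Q$ with probability $1-\Gamma^{-1}$, where $\Gamma=\Theta(d)$. Sampling a block \emph{conditioned on not regenerating} is more expensive by a factor $\mathrm{poly}(\Gamma)$. However, this is only needed when a constant number of consecutive blocks all fail to regenerate, which is rare enough to pay for it.

The difficulty is to recognize regenerations exactly. Two RGO calls return independent samples, so we cannot couple them. We therefore split each call into many small steps of stochastic localization \cite{Eld13}, in which nearly all the noise is an explicit Gaussian that two chains can share. The second chain, which we call the \emph{shadow}, is drawn from a tilted law that is again an RGO. A Gaussian weight in the distance between the chains undoes this tilt, up to a product of unknown normalizing constants. A variance-sensitive Bernoulli factory removes that product at a cost linear in the number of steps.

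\paragraph{Lower bounds.} Add a hidden linear term $-\ip\theta x$ to a potential. The output probabilities of an $N$-call algorithm extend holomorphically in $\theta$ to a strip, where they have size $e^{O(N\eta\mu)}$. The target probabilities have a pole in that strip, at a zero of the partition function. As in Bernstein's theory of polynomial approximation, the pole forces an error $e^{-O(1+N\eta\mu)}$ in each coordinate. A second moment argument then accumulates this error over $d$ coordinates.

\subsection{Roadmap}

Section~\ref{sec:prelim} collects preliminaries and our Bernoulli factory. We prove Theorem~\ref{thm:main} in Section~\ref{sec:exact}, Corollary~\ref{cor:comp} in Section~\ref{sec:comp}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work with exact real arithmetic and may draw uniform and Gaussian variables. We write $\norm\cdot$ for the Euclidean norm, $\norm X_{L^2}=(\E\norm X^2)^{1/2}$, and $\xi$ for a fresh draw from $\Nor(0,I)$. A \emph{$p$-coin} is a bit which is heads with probability $p$. A random vector $Z$ is \emph{$s$-subgaussian} if $\E e^{\ip u{Z-\E Z}}\le e^{s\norm u^2/2}$ for all $u$. Markov kernels act on distributions from the right. When a subroutine is repeated a random number of times with fresh randomness, we bound the expected cost by Wald's identity without comment.

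\subsection{Technical facts}

\begin{fact}\label{fact:slc}
Let $\nu\propto e^{-V}$, where $V$ is $s^{-1}$-strongly convex with minimizer $x_V$.
\begin{enumerate}
\item $\Var_\nu\phi\le s\,\E_\nu\norm{\nabla\phi}^2$ \cite{BL76}. Applied to linear tilts of $\nu$, this shows $\nu$ is $s$-subgaussian.
\item $\E_\nu\norm{x-x_V}^2\le sd$ \cite{DM19}.
\item If $\nu'\propto e^{\ip ux}\nu$, then $W_2(\nu,\nu')\le s\norm u$ \cite[proof of Lemma 2]{LST21}.
\item If $u\in\partial V(x)$, then $\norm{x-x_V}\le s\norm u$.
\end{enumerate}
\end{fact}

In particular, if $g$ is $\mu$-strongly convex with minimizer $x^*$, then
\begin{equation}\label{eq:contract}
W_2(\pi_{\lam,y},\pi_{\lam,y'})\le\frac{\norm{y-y'}}{1+\lam\mu},\qquad\norm{\operatorname{prox}_{\lam g}(y)-x^*}\le\norm{y-x^*}.
\end{equation}
The mean $m_\lam(y)$ of $\pi_{\lam,y}$ is therefore $\frac1{1+\lam\mu}$-Lipschitz in $y$.

\begin{fact}[\cite{Hub16}]\label{fact:huber}
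Let $C>1$ and $\gamma\in(0,1)$ be known. Given independent $p$-coins, where $p$ is unknown and $Cp\le1-\gamma$, one can produce a $Cp$-coin using at most $9.5C/\gamma$ of them in expectation.
\end{fact}

\begin{lemma}\label{lem:gauss}
If $Z\in\R^d$ is $s$-subgaussian and $v>s$, then
$\E e^{\norm Z^2/(2v)}\le(1-\frac sv)^{-d/2}\exp\big(\frac{\norm{\E Z}^2}{2(v-s)}\big)$.
\end{lemma}
\begin{proof}
The left side is $\E e^{\ip\xi Z/\sqrt v}\le\E\exp(\ip\xi{\E Z}/\sqrt v+s\norm\xi^2/(2v))$. This Gaussian integral equals the right side.
\end{proof}

\subsection{A Bernoulli factory for products of ratios}

Flipping a separate coin for each of $n$ ratios would allow a loss of only $\frac1n$ per ratio, at a total cost superlinear in $n$. The following lemma avoids this.

\begin{lemma}\label{lem:coin}
Suppose we can draw independent copies of $X_1,\dots,X_n\in[0,1]$, with unknown means $q_k$. Suppose we know $p_k\in(0,1]$ and $A_k\ge1$ with
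\begin{equation}\label{eq:coincond}
\E(X_k-p_k)^2\le A_k(q_k-p_k).
\end{equation}
For any $\gamma\in(0,\frac12]$, we can produce a $\big((1-\gamma)\prod_k\frac{p_k}{q_k}\big)$-coin using $O(\gamma^{-2}A_k/p_k)$ copies of each $X_k$ in expectation.
\end{lemma}

\begin{proof}
Let $h=\lceil\log_2(76/\gamma)\rceil$ and $M_k=1+hA_k$. A \emph{factor of type $k$} is an independent copy of $F=1-U$, where $U=\frac{X_k-p_k}{M_k-p_k}$. Since $|U|\le\frac1h$, we have $F\in[0,2]$ and $F^h\le1-hU+h^2U^2$. By \eqref{eq:coincond}, $\E F\le1$ and $\E F^h\le1$.

Draw independent $G_k\ge0$ with $\Pr[G_k=j]=\frac{p_k}{M_k}(1-\frac{p_k}{M_k})^j$. Summing the geometric series gives $\E[(\E F)^{G_k}]=p_k/q_k$. Form a list $F_1,\dots,F_H$ with $G_k$ factors of each type $k$, and let $V_j=\prod_{i\ge j}\E F_i\le1$. It suffices to produce a $(1-\gamma)V_1$-coin given the list.

We define a $(1-\gamma)V_j$-coin, $\mathsf{Coin}(j)$, by downward induction on $j$. The case $j=H+1$ is trivial. For $j\le H$, a \emph{run} samples $F_j,F_{j+1},\dots$ and stops at the first index $i$ where their product $W$ exceeds $2$, or else at $i=H$. Note that $W\le4$. The run reports heads if a $\frac W4$-coin and $\mathsf{Coin}(i+1)$ are both heads. By independence $\E[WV_{i+1}]=V_j$, so a run is a $\frac14(1-\gamma)V_j$-coin. Fact~\ref{fact:huber} with $C=4$ yields $\mathsf{Coin}(j)$ from at most $38/\gamma$ runs in expectation.

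The $h$th power of the running product is a nonnegative supermartingale. So a run makes a nontrivial recursive call with probability at most $2^{-h}\le\gamma/76$. By downward induction, the expected number of runs in $\mathsf{Coin}(j)$, recursive ones included, is at most $\frac{38}\gamma(1+\frac\gamma{76}\cdot\frac{76}\gamma)=\frac{76}\gamma$. Each run samples each factor at most once, and $\E G_k\le M_k/p_k$.
\end{proof}

If $q_k\ge p_k+\delta$, then \eqref{eq:coincond} holds with $A_k=1/\delta$.

\section{Exact proximal reduction}\label{sec:exact}

After translating and rescaling, we may assume $x_0=0$ and $\mu=1$. Fix
\[
\tau=\tfrac\eta2\le\tfrac12,\qquad\Gamma\ge C_0(d+D^2),\qquad\Lambda=\Gamma^{-1},
\]
where $C_0$ is a large absolute constant. Numerical inequalities in this section hold once $C_0$ is large enough, and the constants hidden by $O(\cdot)$ do not depend on $C_0$. Let $\kP$ be one step of the proximal sampler: from $x$, draw $u=x+\sqrt\tau\xi$ and move to a sample of $\pi_{\tau,u}$. This is a two-block Gibbs sampler, so it is reversible for $\pi$.

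\subsection{Returning to a ball}

We first make the chain uniformly ergodic, by slice sampling against a law with slightly heavier tails. Let $\alpha=\Gamma^{-6}$, $\tilde g=g-\frac\alpha2\norm\cdot^2$, and $\tilde\pi\propto e^{-\tilde g}$. Let $\tilde\kP$ be the proximal sampler for $\tilde g$ with step size $\tau$. Each step is one call to the RGO for $g$, with parameter $\frac\tau{1-\alpha\tau}\le\eta$.

Define a kernel $\kS$ as follows. From $x$, draw a standard exponential variable $E$ and set $R^2=\norm x^2+2E/\alpha$. Run $\lceil\frac3\tau\log(1+R)\rceil$ steps of $\tilde\kP$ from $x$ to reach $x'$. Move to $x'$ if $\norm{x'}\le R$, and otherwise stay at $x$.

\begin{lemma}\label{lem:return}
We have $\pi\kS=\pi$. From every $x$, the kernel $\kS$ lands in $\{\norm y\le\Gamma^2\}$ with probability at least $1-\Gamma^{-2}$, and makes $O(\frac1\tau\log(\Gamma+\norm x))$ expected calls.
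\end{lemma}
\begin{proof}
If $x\sim\pi$, then the joint density of $(x,R^2)$ is proportional to $\tilde\pi(x)e^{-\alpha R^2/2}\mathbf 1[\norm x\le R]$. So given $R$, the law of $x$ is $\tilde\pi$ restricted to a ball. A power of $\tilde\kP$ is reversible for $\tilde\pi$, and rejecting moves that leave the ball makes it reversible for this restriction.

The function $\tilde g$ is $\frac12$-strongly convex. By Fact~\ref{fact:slc}, its minimizer has norm at most $2D$, and a sample from $\tilde\pi$ has $L^2$ norm at most $\sigma=2D+\sqrt{2d}$. By \eqref{eq:contract}, the $k$th iterate from $x$ has $L^2$ norm at most
\begin{equation}\label{eq:returnmoment}
(1+\tfrac\tau2)^{-k}(\norm x+\sigma)+\sigma.
\end{equation}
Since $1+\frac\tau2\ge e^{\tau/3}$, we get $\norm{x'}_{L^2}\le1+2\sigma\le\sqrt\Gamma$ conditionally on $R$. Thus $\Pr[\norm{x'}>\Gamma^2]\le\Gamma^{-3}$. Also $\Pr[R<\Gamma^2]\le\frac12\alpha\Gamma^4=\frac12\Gamma^{-2}$. Outside these two events, we move to a point of the ball. The cost bound follows from $\E R\le\norm x+2\Gamma^3$ and Jensen's inequality.
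\end{proof}

\subsection{Refining the proximal sampler}

A \emph{fine step} with parameters $(\sigma,\lam,\beta)$ maps $y$ to $y'$ by
\[
u=y+\sigma\xi,\qquad x\sim\pi_{\lam,u},\qquad y'=(1-\beta)u+\beta x.
\]
Let $b=\Gamma^{-8}$ and $J=\lceil b^{-1}\log b^{-1}\rceil$. For $0\le j\le J$, set $\lam_j=\tau(1-b)^j$. Set $\sigma_0^2=\tau$, and $\sigma_j^2=b\lam_j$ for $j\ge1$. Set $\beta_j=b$ for $j<J$, and $\beta_J=1$.

\begin{lemma}\label{lem:refine}
The composition of these $J+1$ fine steps is $\kP$.
\end{lemma}
\begin{proof}
Denote the variables of step $j$ by $u_j,x_j$. The law of $x_0$ is one step of $\kP$, and the output is $x_J$. For $j<J$ we have $u_{j+1}\sim\Nor((1-b)u_j+bx_j,\,b\lam_{j+1}I)$. By Bayes' rule, the density of $x_j$ given $u_0,\dots,u_{j+1}$ is proportional to
\[
\exp\Big(-g(x)-\frac{\norm{x-u_j}^2}{2\lam_j}-\frac{\norm{u_{j+1}-(1-b)u_j-bx}^2}{2b\lam_{j+1}}\Big)\propto\pi_{\lam_{j+1},u_{j+1}}(x).
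\]
Hence $x_{j+1}$ has the same law as $x_j$.
\end{proof}

Let $N=\lceil5\log\Gamma/\log(1+\tau)\rceil$, so that $\tau N\le7\log\Gamma$. We write $\kP^N$ as $n=N(J+1)\le\Gamma^9/\tau$ fine steps, and from now on index their parameters by $0\le k<n$. Define
\[
\ell_k=\frac{1+(1-\beta_k)\lam_k}{1+\lam_k},\qquad s_k=2\beta_k^2\lam_k,\qquad v_0=\Gamma^6,\qquad v_{k+1}=\ell_k^2v_k+s_k,\qquad t_k=\frac{s_k}{v_{k+1}}.
\]
By \eqref{eq:contract}, the map $u\mapsto(1-\beta_k)u+\beta_km_{\lam_k}(u)$ is $\ell_k$-Lipschitz. Over one step of $\kP$, the product of the $\ell_k$ telescopes to $\frac1{1+\tau}$, and the $s_k$ sum to at most $4b\tau$. Since $(1+\tau)^{-2N}\in[\frac14\Gamma^{-10},\Gamma^{-10}]$, it follows that
\begin{equation}\label{eq:params}
\tfrac14\Gamma^{-4}\le v_k\le2\Gamma^6,\qquad v_n\le2\Gamma^{-4},\qquad\sum_kt_k\le16b\tau N\Gamma^4\le\Gamma^{-3}.
\end{equation}

\subsection{The shadow chain}

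Fix $y_0$ with $\norm{y_0}\le\Gamma^2$. We run the $n$ fine steps from $y_0$, alongside a shadow started at $\hat y_0=0$. Write
\[
\delta_k=\hat y_k-y_k,\qquad w_k=\exp\big(-\norm{\delta_k}^2/(2v_k)\big).
\]
Step $k$ proceeds as follows, where we drop the index from its parameters.
\begin{enumerate}
\item Using the same $\xi$, set $u=y_k+\sigma\xi$ and $\hat u=\hat y_k+\sigma\xi$.
\item Draw $x\sim\pi_{\lam,u}$.
\item Draw $\hat x$ from the density $\pi_{\lam,\hat u}(\hat x)\exp\big(\norm{(1-\beta)\delta_k+\beta(\hat x-x)}^2/(2v_{k+1})\big)/H(x)$, where $H(x)$ is the normalizing constant.
\item Set $y_{k+1}=(1-\beta)u+\beta x$ and $\hat y_{k+1}=(1-\beta)\hat u+\beta\hat x$.
\end{enumerate}
The tilt in Line 3 is exactly $1/w_{k+1}$. Completing the square shows that Line 3 is one RGO call, with parameter and center
\begin{equation}\label{eq:twist}
\lam^+=\frac\lam{1-t/2}\le2\lam\le\eta,\qquad\lam^+\Big(\frac{\hat u}\lam+\frac{\beta((1-\beta)\delta_k-\beta x)}{v_{k+1}}\Big).
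\end{equation}
The shadow does not affect $(y_k)$, so $y_n\sim\kP^N(y_0,\cdot)$. Let $\E_k$ denote expectation given everything up to and including Line 1 of step $k$. Define
\[
q_k=\E_kw_{k+1},\qquad p_k=(1-t_k)^{d/2+1}w_k.
\]
We know $p_k$. We can sample fresh copies of $w_{k+1}$, whose mean is $q_k$, by repeating Lines 2 and 3.

\begin{lemma}\label{lem:shadow}
For each step $k$, the following hold.
\begin{enumerate}
\item $\E_k[w_{k+1}\phi(\hat x)]=q_k\int\phi\,d\pi_{\lam,\hat u}$ for all bounded $\phi$.
\item $p_k\ge\frac12w_k$ and $\E_k(w_{k+1}-p_k)^2\le\frac{7d}{w_k}(q_k-p_k)$.
\item $\E w_k^{-4}\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight cancels the tilt, so $\E_k[w_{k+1}\phi(\hat x)]=\E_k[1/H(x)]\int\phi\,d\pi_{\lam,\hat u}$. Taking $\phi=1$ identifies $\E_k[1/H(x)]=q_k$, which proves the first claim.

For the second claim, note that $\E_kH(x)=\E e^{\norm Z^2/(2v_{k+1})}$, where $Z=(1-\beta)\delta_k+\beta(x'-x)$ for \emph{independent} $x\sim\pi_{\lam,u}$ and $x'\sim\pi_{\lam,\hat u}$. The vector $Z$ is $s$-subgaussian and $\norm{\E Z}\le\ell\norm{\delta_k}$. As $v_{k+1}-s=\ell^2v_k$, Jensen's inequality and Lemma~\ref{lem:gauss} give
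\[
q_k\ge1/\E_kH(x)\ge(1-t)^{d/2}w_k.
\]
By \eqref{eq:params}, $(1-t)^{d/2+1}\ge\frac12$. Hence $p_k\ge\frac12w_k$ and $q_k-p_k\ge\frac12tw_k$.

The center in \eqref{eq:twist} is $1$-Lipschitz in $x$, and therefore so is $\E_k[\hat x\mid x]$. The law of total variance gives $\trc(\hat x-x)\le2\lam d+4\lam d$, so $\trc(\delta_{k+1})\le3sd$. Since $w_{k+1}$ is a $v_{k+1}^{-1/2}$-Lipschitz function of $\delta_{k+1}$, its conditional variance is at most $3td$. Thus
\[
\E_k(w_{k+1}-p_k)^2\le3td+(q_k-p_k)^2\le\Big(\frac{6d}{w_k}+1\Big)(q_k-p_k).
\]

For the third claim, let $r\in[4,5]$ and $Z_x=\E[Z\mid x]$. Jensen's inequality gives $H(x)\ge e^{\norm{Z_x}^2/(2v_{k+1})}$. Applying Lemma~\ref{lem:gauss} over $x'$, and using $t\le10^{-3}$,
\[
\E_k[w_{k+1}^{-r}\mid x]=\frac{\E[e^{(r+1)\norm Z^2/(2v_{k+1})}\mid x]}{H(x)}\le(1-6t)^{-d/2}\exp\Big(\frac{(r+37t)\norm{Z_x}^2}{2v_{k+1}}\Big).
\]
The vector $Z_x$ is also $s$-subgaussian with mean $\E Z$. A second application of Lemma~\ref{lem:gauss}, with $\ell^2/v_{k+1}\le1/v_k$, yields
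\[
\E_kw_{k+1}^{-r}\le e^{7dt}\,w_k^{-(r+100t)}.
\]
We iterate this backwards from $r=4$. By \eqref{eq:params} the exponent stays below $5$, so $\E w_k^{-4}\le e^{7d\Gamma^{-3}}w_0^{-5}\le2$.
\end{proof}

We now use the shadow to recognize a component of the output that does not depend on $y_0$. Let $Q$ be the law of $x+\sqrt{\Lambda-v_n}\,\xi$ for $x\sim\kP^N(0,\cdot)$. Sampling from $Q$ takes only $N$ calls.

\begin{proposition}\label{prop:flag}
There is a known number $c_0\in[1-3\Gamma^{-2},1]$ with the following property. Given $\norm{y_0}\le\Gamma^2$, using $O(\Gamma^{14}/\tau)$ expected calls, we can generate $z\sim\kP^N(y_0,\cdot)*\Nor(0,\Lambda I)$ together with a flag, so that for every measurable $B$,
\[
\Pr[\text{flag is raised},\ z\in B]=c_0\,e^{-\norm{y_0}^2/(2v_0)}\,Q(B).
\]
\end{proposition}
\begin{proof}
Run the two chains and set $z=y_n+\sqrt\Lambda\xi$. Raise the flag if two conditionally independent coins are both heads. The first has probability $(1-\Gamma^{-2})\prod_kp_k/q_k$, and is produced by Lemma~\ref{lem:coin} using Lemma~\ref{lem:shadow}(2). The second has probability
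\[
\exp\Big(\frac{\norm{z-y_n}^2}{2\Lambda}-\frac{\norm{z-\hat y_n}^2}{2(\Lambda-v_n)}-\frac{\norm{\hat y_n-y_n}^2}{2v_n}\Big),
\]
which is at most $1$ by the triangle and Cauchy--Schwarz inequalities.

Integrating over $z$, the probability of the stated event given the two paths is
\[
(1-\Gamma^{-2})\Big(1-\frac{v_n}\Lambda\Big)^{d/2}w_n\prod_k\frac{p_k}{q_k}\cdot\Nor(\hat y_n,(\Lambda-v_n)I)(B)=c_0w_0\prod_k\frac{w_{k+1}}{q_k}\cdot\Nor(\hat y_n,(\Lambda-v_n)I)(B),
\]
where $c_0=(1-\Gamma^{-2})(1-v_n/\Lambda)^{d/2}\prod_k(1-t_k)^{d/2+1}$. By \eqref{eq:params}, $c_0\ge1-3\Gamma^{-2}$. By Lemma~\ref{lem:shadow}(1) and induction, reweighting by $\prod_kw_{k+1}/q_k$ makes $(\hat y_k)$ an ordinary sequence of fine steps from $0$. Taking expectations and applying Lemma~\ref{lem:refine} proves the formula.

Given the paths, the first coin uses $O(\Gamma^4dw_k^{-2})$ expected repetitions of step $k$. Lemma~\ref{lem:shadow}(3) and $n\le\Gamma^9/\tau$ give the cost bound.
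\end{proof}

\subsection{Splitting a block}

Let $\kK$ be the kernel which applies $\kS$, then $\kP^N$, and then adds $\sqrt\Lambda\xi$. Let $\kT$ be the kernel $z\mapsto\pi_{\Lambda,z}$. With $\rho=\pi*\Nor(0,\Lambda I)$, we have $\pi\kK=\rho$ and $\rho\kT=\pi$.

\begin{proposition}\label{prop:split}
There is a kernel $\kR$ such that $\kK(x,\cdot)=(1-\Gamma^{-1})Q+\Gamma^{-1}\kR(x,\cdot)$ for every $x$. We can sample from $\kR(x,\cdot)$ exactly with $O(\Gamma^{15}\tau^{-1}\log(\Gamma+\norm x))$ expected calls.
\end{proposition}
\begin{proof}
A \emph{trial} draws $y\sim\kS(x,\cdot)$. If $\norm y\le\Gamma^2$, it applies Proposition~\ref{prop:flag} with $y_0=y$. Otherwise it completes $\kK$ in the ordinary way, without raising the flag. The output $z$ has law $\kK(x,\cdot)$, and the flagged part of this law is $qQ$, where
\[
q=\E X,\qquad X=c_0e^{-\norm y^2/(2v_0)}\mathbf 1[\norm y\le\Gamma^2].
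\]
By Lemma~\ref{lem:return}, $q\ge1-5\Gamma^{-2}$.

Apply Lemma~\ref{lem:coin} to fresh copies of $X$, with $p=1-\frac1{2\Gamma}$, $A=4\Gamma$, and $1-\gamma=(1-\Gamma^{-1})/p$. This gives an independent $\frac{1-\Gamma^{-1}}q$-coin from $O(\Gamma^3)$ runs of $\kS$. Say the trial \emph{regenerates} if the flag is raised and this coin is heads. The regenerating part of the law of $z$ is exactly $(1-\Gamma^{-1})Q$. To sample from $\kR(x,\cdot)$, repeat trials until one does not regenerate. This takes $\Gamma$ trials in expectation.
\end{proof}

\subsection{Putting it together: proof of Theorem~\ref{thm:main}}

\begin{algo}[\texttt{ExactSample}$(g,\mu,x_0,D)$]\label{alg:main}\normalfont
Normalize $x_0=0$ and $\mu=1$, and set $\Gamma=C_0(d+D^2)$.
\begin{enumerate}
\item Draw $G\ge1$ with $\Pr[G=j]=(1-\Gamma^{-1})\Gamma^{-(j-1)}$.
\item If $G\le15$, draw $x\sim Q\kT$, apply $\kK\kT$ to it $15-G$ times, and return the result.
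\item Otherwise, draw $x$ by a fresh call to \texttt{ExactSample} with the same arguments, apply $\kR\kT$ to it $15$ times, and return the result.
\end{enumerate}
To apply $\kT$ at $z$: if $\Lambda\le\eta$, call the RGO once. Otherwise call
\[
\texttt{ExactSample}\big(g+\tfrac\Gamma2\norm{\cdot-z}^2,\ \Gamma,\ 0,\ \norm z+2D\big).
\]
\end{algo}

The last call is legitimate. Its potential is $\Gamma$-strongly convex with $\eta\Gamma<1$, and its minimizer has norm at most $\norm z+2D$ by \eqref{eq:contract}. An RGO call for it with parameter $\lam$ is an RGO call for $g$ with parameter $\frac\lam{1+\lam\Gamma}\le\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $\lceil\log_2\frac1{\eta\mu}\rceil$ that the algorithm is exact, and makes at most $\frac{C_*}{\eta\mu}\log(C_0(d+\mu D^2))$ expected calls, for an absolute constant $C_*$. The recursive call implementing $\kT$ decreases the induction parameter, so we may assume $\kT$ is implemented exactly.

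\paragraph{Exactness.} The number of nested calls with the same arguments is geometric with mean at most $2$, so the algorithm terminates almost surely. Expanding by the first regeneration in Proposition~\ref{prop:split}, every distribution $\nu$ satisfies
\[
\nu(\kK\kT)^{15}=\sum_{j=1}^{15}(1-\Gamma^{-1})\Gamma^{-(j-1)}\,Q\kT(\kK\kT)^{15-j}+\Gamma^{-15}\nu(\kR\kT)^{15}.
\]
The right side, as a function of $\nu$, is a strict contraction in total variation. The output law is a fixed point of it by construction. So is $\pi$, because $\pi\kK\kT=\pi$. Hence the output law is $\pi$.

\paragraph{Moments.} Proposition~\ref{prop:split} gives $Q\le2\rho$ and $\kR\le\Gamma\kK$, and Line 3 starts from $\pi$. So conditionally on $G$, each input to $\kK$, $\kR$, or $\kT$ has density at most $\Gamma^{15}$ with respect to $\pi$ or $\rho$. Both laws are $2$-subgaussian, with mean of norm at most $D+\sqrt d$. By Lemma~\ref{lem:gauss}, $e^{\norm\cdot^2/(2\Gamma)}$ has expectation at most $3$ under either. Jensen's inequality shows that each such input satisfies
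\begin{equation}\label{eq:moment}
\E\norm\cdot^2\le2\Gamma\log(3\Gamma^{15})\le\Gamma^2.
\end{equation}

\paragraph{Complexity.} Consider one level of nesting, and first exclude the cost of $\kT$. By \eqref{eq:moment} and Lemma~\ref{lem:return}, Line 2 costs $O(\frac1\eta\log\Gamma)$. Line 3 is reached with probability $\Gamma^{-15}$, so by Proposition~\ref{prop:split} it also contributes $O(\frac1\eta\log\Gamma)$.

There are at most $15$ applications of $\kT$ per level. By \eqref{eq:moment}, $\E[C_0(d+\Gamma(\norm z+2D)^2)]\le\Gamma^5$. By induction and Jensen's inequality, each application costs at most $1+\frac{5C_*}{\eta\Gamma}\log\Gamma$. For an absolute constant $B$, the total is therefore at most
\[
2\Big(B+\frac{75C_*}\Gamma\Big)\frac{\log\Gamma}\eta.
\]
Taking $C_0\ge300$ and $C_*=4B$ closes the induction.
\end{proof}

\section{Exact composite sampling}\label{sec:comp}

\subsection{Locations of the oracle calls}

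Our RGO implementation is slightly more expensive at distant centers, so we first check that these are rare.

\begin{lemma}\label{lem:centers}
In Theorem~\ref{thm:main}, let $D=\sqrt{d/\mu}$. Suppose an RGO call with center $y$ can be implemented at expected cost $O(a+\log(1+\sqrt\mu\norm{y-x_0}))$, where $a\ge1$. Then we can sample exactly from $\pi$ at expected cost $O(\frac1{\eta\mu}(a+\log\Gamma)\log\Gamma)$, where $\Gamma=\max(2C_0d,\frac1{\eta\mu})$.
\end{lemma}
\begin{proof}
Normalize as before, and run Algorithm~\ref{alg:main} with this $\Gamma$. Then $\kT$ is a single call, and the analysis above gives $O(\frac1\eta\log\Gamma)$ expected calls. We claim that the norms of all centers have expected sum at most $\Gamma^{O(1)}$. The lemma then follows from $\log(1+t)\le\log A+t/A$, with $A$ equal to this bound.

By \eqref{eq:contract} and Fact~\ref{fact:slc}, a sample from $\pi_{\lam,u}$ has $L^2$ norm at most $\norm u+2D+\sqrt d$. So a step of $\kP$, or a fine step, increases the $L^2$ norm by at most $\Gamma$, and there are $\Gamma^{O(1)}$ such steps in a block. The iterates within $\kS$ are bounded by \eqref{eq:returnmoment}.

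The center in \eqref{eq:twist} has norm at most $\Gamma^{O(1)}(\norm u+\norm{\delta_k}+\norm x)$, and $\norm{\delta_k}^2\le2v_k/w_k$. Given the paths, step $k$ is performed $\Gamma^{O(1)}w_k^{-2}$ times in expectation. By Cauchy--Schwarz and Lemma~\ref{lem:shadow}(3), these calls contribute $\Gamma^{O(1)}$. Hence applying $\kK$ or $\kR$ at a point $x$ contributes $\Gamma^{O(1)}(1+\norm x)^2$, and \eqref{eq:moment} proves the claim.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:comp}}

Let $x_0$ be the given point. We implement an exact RGO for $f+g$, at a center $y$ and a parameter $\lam\le\frac1{2L}$.

\paragraph{Linearization.} The map $x\mapsto\operatorname{prox}_{\lam g}(y-\lam\nabla f(x))$ is $\lam L$-Lipschitz. Its fixed point is $\operatorname{prox}_{\lam(f+g)}(y)$, which by \eqref{eq:contract} lies within $\Delta=\norm{y-x_0}+2\sqrt{d/\mu}$ of $x_0$. Iterate the map from $x_0$ until a point $\bar x$ and its image $x^+$ satisfy $\norm{\bar x-x^+}\le\sqrt{\lam d}$. After $k\ge1$ iterations this distance is at most $2(\lam L)^k\Delta\le2^{2-k}\sqrt{\lam L}\,\Delta$. So the number of queries is
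\[
O\big(\log(2\kappa d)+\log(1+\sqrt\mu\norm{y-x_0})\big).
\]
Let $r(x)=f(x)-f(\bar x)-\ip{\nabla f(\bar x)}{x-\bar x}$, so that $0\le r(x)\le\frac L2\norm{x-\bar x}^2$. Define
\[
\nu_t\propto\exp\Big(-t\,r(x)-\ip{\nabla f(\bar x)}x-g(x)-\frac{\norm{x-y}^2}{2\lam}\Big).
\]
Our target is $\nu_1$. The law $\nu_0$ has mode $x^+$, and is sampled by one RGO call for $g$.

\paragraph{A base sampler.} If $\lam\le\frac1{2Ld}$, then Fact~\ref{fact:slc} gives $\E_{\nu_0}r\le2L\lam d\le1$. Accepting $x\sim\nu_0$ with probability $e^{-r(x)}$ thus samples $\nu_1$ in at most $e$ expected attempts. By Lemma~\ref{lem:centers}, this proves Corollary~\ref{cor:comp} with the weaker bound $O(\kappa d\log^2(2\kappa d))$.

\paragraph{A larger step size.} Now let $m=\lceil2\log_2d\rceil+4$ and $\lam\le\eta=\frac1{6mL\sqrt d}$. For $|t|\le m$, the smooth part of the potential of $\nu_t$ is $\frac1{2\lam}$-strongly convex and $\frac3{2\lam}$-smooth. By Fact~\ref{fact:slc}(4), the mode of $\nu_t$ is within $2\lam mL\sqrt{\lam d}\le\sqrt{\lam d}$ of $x^+$. So the base sampler draws from $\nu_{\pm m}$ exactly with $O(d\log^22d)$ expected queries.

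Fact~\ref{fact:slc} also gives $\E_{\nu_t}\norm{x-\bar x}^2\le12\lam d$, and hence $\Var_{\nu_t}r\le24\lam^2L^2d$. This variance is the second derivative of $t\mapsto\log\E_{\nu_0}e^{-tr}$. Therefore
\[
Z:=\E_{\nu_0}e^{-mr}\cdot\E_{\nu_0}e^{mr}\le\exp(24m^2\lam^2L^2d)\le2.
\]
For a pair $(x,x')$, write $W=e^{r(x')-r(x)}$. The law $\nu_m\otimes\nu_{-m}$ has density $W^m/Z$ with respect to $\nu_0\otimes\nu_0$. Swapping $x$ and $x'$ inverts $W$, which gives an identity of the type used in \cite{Ben76}:
\[
\E_{\nu_m\otimes\nu_{-m}}\frac1{1+W^m}=\frac1Z\,\E_{\nu_0\otimes\nu_0}\frac{W^m}{1+W^m}=\frac1{2Z}\ge\frac14.
\]
So Lemma~\ref{lem:coin}, with $p=\frac18$, $A=8$, and $\gamma=\frac12$, produces a $\frac Z8$-coin from $O(1)$ such pairs.

We use the two-sample rejection rule of \cite{FYC23}, and add a rare branch that restores the mass it truncates. Let $\zeta=8\cdot2^{-m}\le\frac1{2d^2}$, and repeat the following round until a point is accepted.
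\begin{itemize}
\item With probability $1-\zeta$, draw $(x,x')\sim\nu_0\otimes\nu_0$, and accept $x$ with probability $\min(1,\frac W2)$.
\item Otherwise, flip a $\frac Z8$-coin. On heads, draw $(x,x')\sim\nu_m\otimes\nu_{-m}$, and accept $x$ with probability $(1-\zeta)(\frac W2-1)_+(\frac W2)^{-m}\le1$.
\end{itemize}
Relative to $\nu_0\otimes\nu_0$, the accepted pairs in one round have density
\[
(1-\zeta)\min(1,\tfrac W2)+(1-\zeta)(\tfrac W2-1)_+=\tfrac{1-\zeta}2\,W.
\]
Integrating out $x'$ shows that the output has law $\nu_1$. A round accepts with probability $\frac{1-\zeta}2\E_{\nu_0}e^{r}\,\E_{\nu_0}e^{-r}\ge\frac14$, and costs $O(1+\zeta d\log^22d)=O(1)$ expected queries. Applying Lemma~\ref{lem:centers} with $\frac1{\eta\mu}=O(\kappa\sqrt d\log2d)$ and $a=\log(2\kappa d)$ completes the proof.\qed

\section{Lower bounds}\label{sec:lower}

We rescale so that $\mu=1$ and $\eta\le1$. In this section, $c$, $C$, and their variants denote positive absolute constants. For $K>0$ and $\theta\in[-K,K]^d$, let
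\[
g_{K,\theta}(x)=\sum_{i=1}^d\Big(\frac{x_i^2}2+K|x_i|-\theta_ix_i\Big).
\]
Each of these functions is $1$-strongly convex and minimized at $0$. The coordinates of an oracle response are independent, and remain $\eta$-subgaussian under any linear tilt.

\subsection{A zero of the partition function}

Let $\Phi_K(z)=\int e^{-x^2/2-K|x|+zx}\,dx$. This is an entire function of order at most $2$. If it had no zero, Hadamard's theorem would make it the exponential of a quadratic, and $e^{-x^2/2-K|x|}$ would be proportional to a Gaussian density. So it has a zero.

For real $a,b$, the ratio $|\Phi_K(a+\mathrm ib)|/\Phi_K(a)$ is the modulus of a characteristic function of a law with variance at most $1$. It is therefore at least $1-b^2/2$. Hence
\[
b_*:=\inf\{|\operatorname{Im}z|:\ \Phi_K(z)=0\text{ for some }K>0\}\in[\sqrt2,\infty).
\]
Fix $K$ and a zero $z_*$ of $\Phi_K$ with $|\operatorname{Im}z_*|<1.1b_*$. Let $\mathcal S=\{z:|\operatorname{Im}z|\le1.2b_*\}$. Because $z_*$ is nearly extremal, the oracle has no zeros in this strip.

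\begin{lemma}\label{lem:strip}
Let $p$ be the law of one coordinate of an oracle response for $g_{K,0}$, at any center and any $\lam\le\eta$. For each $x$, the function $z\mapsto e^{zx}/\E_pe^{zx}$ is holomorphic on $\mathcal S$. Moreover, $\E_p\big|e^{zx}/\E_pe^{zx}\big|\le e^{C\eta}$ for all $z\in\mathcal S$.
\end{lemma}
\begin{proof}
Write $z=a+\mathrm ib$ and $p_a\propto e^{ax}p$. The quantity to bound is $1/|\E_{p_a}e^{\mathrm ibx}|$. Let $s^2=\frac\lam{1+\lam}\le\min(\eta,\frac12)$. Under $p_a$, the variable $u=x/s$ has density proportional to $e^{-u^2/2-Ks|u|+a'u}$ for some real $a'$. Thus $\E_{p_a}e^{wx}=\Phi_{Ks}(a'+sw)/\Phi_{Ks}(a')$, which does not vanish for $|w|<b_*/s$.

On this disc, $h(w)=\log\E_{p_a}e^{w(x-\E_{p_a}x)}$ is holomorphic and $h(0)=h'(0)=0$. By subgaussianity, $\operatorname{Re}h\le b_*^2/2$. The Borel--Carath\'eodory inequality gives $|h|\le9b_*^2$ for $|w|\le0.9b_*/s$. The Schwarz lemma then gives $|h(w)|\le12s^2|w|^2$ there. Since $1.2b_*\le0.9b_*/s$, we may take $w=\mathrm ib$. This yields $|\E_{p_a}e^{\mathrm ibx}|\ge e^{-12\eta b^2}$, which proves both claims.
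\end{proof}

Fix an algorithm making exactly $N$ calls; we may pad with dummy calls. Its transcript consists of its internal randomness and the oracle responses. The likelihood ratio of the transcript under $\theta$, relative to $\theta=0$, factors as $\prod_iL_i(\theta_i)$. Here $L_i(z)$ is the product over the $N$ calls of the functions in Lemma~\ref{lem:strip}, evaluated at coordinate $i$ of the response. Each $L_i$ is holomorphic on $\mathcal S$ and real on $\R$. Let $M=e^{CN\eta}$. Conditioning on one call at a time,
\begin{equation}\label{eq:LR}
\E_{\theta=0}\prod_i|L_i(z_i)|\le M^j\qquad\text{if $z\in\mathcal S^d$ has at most $j$ non-real entries.}
\end{equation}

\subsection{A test statistic}

Choose an interval $A$ for which $\Phi^A(z):=\int_Ae^{-x^2/2-K|x|+zx}\,dx$ is nonzero at $z_*$. Any short enough interval will do. Let $\Omega\subset\mathcal S$ be a bounded open rectangle containing $I=[-K,K]$ and $z_*$.

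The domain $\Omega\setminus I$ is doubly connected, so it is the image of an annulus $\{1<|\zeta|<R_1\}$ under a conformal map $\Theta$. By Carath\'eodory's continuity theorem \cite{Pom92}, we may take $\Theta$ to extend continuously to the unit circle, mapping it onto $I$. Write $z_*=\Theta(\zeta_*)$ and $r=|\zeta_*|$, and fix $R\in(r,R_1)$. All of these choices are independent of $d$, $\eta$, and the algorithm.

Draw $\zeta_1,\dots,\zeta_d$ independently and uniformly from the unit circle, and set $\theta_i=\Theta(\zeta_i)$. For an integer $k\ge1$ and a point $x\in\R^d$, define
\[
\psi_i=\zeta_i^{-k}\,U(\theta_i)\,\mathbf 1[x_i\in A],\qquad U(z)=\frac{\Phi_K(z)}{z-z_*}.
\]
The function $U$ is entire. Let $C_1=\sup_\Omega|U|$, so that $|\psi_i|\le C_1$.

\begin{lemma}\label{lem:test}
If $x$ is drawn from the target, the $\psi_i$ are i.i.d., and their mean $\delta$ satisfies $|\delta|\ge cr^{-k}-CR^{-k}$. If $x$ is the output of the algorithm, then for all $i\ne j$,
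\[
|\E\psi_i|\le C_1MR^{-k},\qquad|\E\psi_i\overline{\psi_j}|\le(C_1MR^{-k})^2.
\]
\end{lemma}
\begin{proof}
Under the target, $\Pr[x_i\in A\mid\theta]=\Phi^A(\theta_i)/\Phi_K(\theta_i)$. Hence
\[
\delta=\frac1{2\pi\mathrm i}\oint_{|\zeta|=1}\frac{\Phi^A(\Theta(\zeta))}{\Theta(\zeta)-z_*}\,\zeta^{-k-1}\,d\zeta.
\]
Move the contour to $|\zeta|=R$, where the integral is $O(R^{-k})$. We cross one simple pole, with residue $\Phi^A(z_*)\zeta_*^{-k-1}/\Theta'(\zeta_*)$. This proves the first claim.

For the algorithm, fix a transcript and let $a_i=\E_{\zeta_i}[\zeta_i^{-k}U(\theta_i)L_i(\theta_i)]$. The same contour shift now crosses no pole, so
\[
|a_i|\le C_1R^{-k}\,\E_{|\zeta|=R}|L_i(\Theta(\zeta))|.
\]
Since $L_j$ is real on $I$, changing measure to $\theta=0$ gives
\[
\E\psi_i\overline{\psi_j}=\E\,\E_{\theta=0}\Big[\mathbf 1[x_i,x_j\in A]\;a_i\overline{a_j}\prod_{l\ne i,j}L_l(\theta_l)\Big],
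\]
where the outer expectation is over the $\theta_l$ with $l\ne i,j$. Now apply \eqref{eq:LR} with two non-real entries. The bound on $\E\psi_i$ follows in the same way, with one non-real entry.
\end{proof}

\subsection{Putting it together: proof of Theorem~\ref{thm:lower}}

Suppose the algorithm makes $N$ calls and has error $\eps\le\frac15$. Because $R>r$, we can choose $k=\lceil C'(1+N\eta)\rceil$ so that
\[
|\delta|\ge\tfrac c2r^{-k}\qquad\text{and}\qquad C_1MR^{-k}\le\tfrac1{10}|\delta|.
\]
The joint laws of $(\zeta,x)$ under the target and under the algorithm are within total variation $\eps$. Comparing the two means of $\psi_1$ gives $2C_1\eps\ge\frac9{10}|\delta|$.

Next let $\Psi=\frac1d\sum_i\psi_i$, and suppose $d|\delta|^2\ge100C_1^2$. Under the target, Chebyshev's inequality gives $\Pr[|\Psi|\le\frac12|\delta|]\le0.04$. Under the algorithm, Lemma~\ref{lem:test} gives $\E|\Psi|^2\le\frac{C_1^2}d+\frac{|\delta|^2}{100}\le\frac{|\delta|^2}{50}$, so $\Pr[|\Psi|>\frac12|\delta|]\le0.08$. This contradicts $\eps\le\frac15$. Hence $d<100C_1^2|\delta|^{-2}$. Combining the two bounds,
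\begin{equation}\label{eq:lower}
\log\frac d\eps\le C+3\log\frac1{|\delta|}\le C''(1+N\eta).
\end{equation}

To remove the additive constant, consider $g_{2,\theta}$ for $\theta=\pm2e_1$. When $\theta=2e_1$, the unnormalized density of $x_1$ has mass at least $\frac54$ on the positive half-line and at most $\frac14$ on the negative one. By symmetry, the two targets are at total variation distance at least $\frac23$. The two output laws are therefore at distance at least $\frac23-\frac25>\frac14$. Each call contributes at most $\frac12\cdot4^2\eta=8\eta$ to the KL divergence between the transcripts, so Pinsker's inequality gives $N\eta\ge\frac1{64}$. Together with \eqref{eq:lower}, this proves the first claim.

For the second claim, halt the algorithm with an arbitrary output if it attempts more than $10T$ calls. By Markov's inequality, the error is now at most $\frac15$, and the first claim applies.\qed

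\begin{thebibliography}{CCSW22}
\small
\bibitem[AC24]{AC24} J.~Altschuler and S.~Chewi. Faster high-accuracy log-concave sampling via algorithmic warm starts. \emph{J. ACM}, 2024.
\bibitem[AGT92]{AGT92} S.~Asmussen, P.~Glynn, and H.~Thorisson. Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.}, 1992.
\bibitem[Ben76]{Ben76} C.~Bennett. Efficient estimation of free energy differences from Monte Carlo data. \emph{J. Comput. Phys.}, 1976.
\bibitem[BL76]{BL76} H.~Brascamp and E.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.}, 1976.
\bibitem[CCLZ26]{CCLZ26} F.~Chen, S.~Chewi, J.~Lu, and M.~Zhang. Accelerated high-accuracy sampling from a warm start via the proximal bouncy particle sampler. arXiv:2609.06905.
\bibitem[CCSW22]{CCSW22} Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{COLT}, 2022.
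\bibitem[CDL+24]{CDL24} S.~Chewi, J.~de Dios Pont, J.~Li, C.~Lu, and S.~Narayanan. Query lower bounds for log-concave sampling. \emph{J. ACM}, 2024.
\bibitem[DM19]{DM19} A.~Durmus and \'E.~Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli}, 2019.
\bibitem[Eld13]{Eld13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 2013.
\bibitem[FYC23]{FYC23} J.~Fan, B.~Yuan, and Y.~Chen. Improved dimension dependence of a proximal algorithm for sampling. \emph{COLT}, 2023.
\bibitem[GLMP24]{GLMP24} A.~G\"obel, J.~Liu, P.~Manurangsi, and M.~Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882.
\bibitem[Hub16]{Hub16} M.~Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.}, 2016.
\bibitem[LC26]{LC26} L.~Liu and S.~Chewi. A proximal gradient algorithm for composite log-concave sampling. arXiv:2605.12461.
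\bibitem[LD\L14]{LDL14} A.~Lee, A.~Doucet, and K.~{\L}atuszy\'nski. Perfect simulation using atomic regeneration with application to sequential Monte Carlo. arXiv:1407.5770.
\bibitem[LST21]{LST21} Y.~T.~Lee, R.~Shen, and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}, 2021. Corrected version, arXiv:2010.03106.
\bibitem[MG98]{MG98} D.~Murdoch and P.~Green. Exact sampling from a continuous state space. \emph{Scand. J. Statist.}, 1998.
\bibitem[OAI26]{OAI26} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, 2026.
\bibitem[Pom92]{Pom92} C.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.
\bibitem[PW96]{PW96} J.~Propp and D.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms}, 1996.
\bibitem[Til26]{Til26} The dimension-free query complexity of exact Gaussian tilting. arXiv:2612.35381.
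\bibitem[YGC26]{YGC26} B.~Yuan, W.~Guo, and Y.~Chen. Reflected proximal dynamics for accelerated high-accuracy log-concave sampling and beyond. arXiv:2610.16248.
\bibitem[ZS26]{ZS26} H.~Zhou and T.~Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.
\end{thebibliography}

\end{document}
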